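# Vanishing of the Thouless Energy in the Disordered Kicked Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization has suggested that the Thouless energy of the disordered kicked Ising chain is independent of the length $L$ in the ergodic phase. We prove that three versions of the Thouless time are unbounded. For the averaged spectral form factor this holds outside an explicit countable set of couplings. Once the variance of the form factor and both boundary conditions are included, it holds at every coupling between the trivial and self-dual points, with $t_{\rm Th}\ge c\log L/(\log\log L)^2$. At the same couplings, a typical sample contains spins that keep their memory for a time $\exp(c\sqrt{\log L})$, and the mean-square autocorrelation decays more slowly than any stretched exponential. The last two results come from rare regions that are close to free fermions. Such regions exist arbitrarily near the self-dual point, although the model has no weak bonds.

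---

*Introduction.—* A chaotic many-body system resembles a random matrix only below a quasienergy scale $E_{\rm Th}=1/t_{\rm Th}$, the Thouless energy. When a density is conserved, transport sets this scale. A periodically driven chain need not conserve anything, and it is then unclear whether $E_{\rm Th}$ must decrease with the length $L$ at all.

Sonner, Serbyn, Papić and Abanin [1] examined this question numerically in a kicked Ising chain with $L\le14$. They concluded that $E_{\rm Th}$ tends to a constant on the ergodic side of the many-body localization (MBL) transition, and that the spectral form factor (SFF) and the spectral function agree on its value. Like Ref. [2], they found relaxation consistent with a stretched exponential. They left the role of rare regions open.

Other work points to a growing Thouless time. At infinite local dimension, all fixed moments of the SFF give $t_{\rm Th}\sim\log L$, and a power law has been suggested for finite local dimension [3]. For the kicked Ising chain, the random-matrix ramp is proved at the self-dual point [4]. Away from that point there is perturbation theory, which gives a logarithm when the detuning shrinks with $L$ [5]. Related circuits have been studied by numerical transfer matrices [6] and by an expansion resting on unproved assumptions [7]. Rare insulating regions are expected to slow relaxation near the MBL transition [8], but rigorous constructions use strong disorder or weak links [9,10].

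Our aim is to settle the question for the model of Ref. [1] at fixed coupling, with no assumption about its phase. To our knowledge, no divergence of the Thouless time had been proved on its ergodic side. We treat the averaged SFF first, then its fluctuations, and finally the spectral function. The last probe gives a time longer than every power of $\log L$. Two free-fermion lemmas are proved in the Supplemental Material.

*Model.—* The Floquet operator on a ring of $L$ spins is

$$
F=\exp\Big[-ig\sum_jX_j\Big]\exp\Big[-i\sum_j\big(gZ_jZ_{j+1}+h_jZ_j\big)\Big].\tag{1}
$$

Here $X_j,Z_j$ are Pauli matrices and the $h_j$ are independent and uniform on $[0,2\pi]$. Throughout, $0<g<\pi/4$. The self-dual point is $g=\pi/4$, and Ref. [1] places the transition at $g\approx0.36$. Positive constants $c,C$ depend only on $g$ and may change between occurrences.

We write $\mathcal K_L(t)=|{\rm tr}\,F^t|^2$, and $K_L(t)=\langle\mathcal K_L(t)\rangle$ for its disorder average. A superscript "o" denotes the open chain. For $t\ll 2^L$ the circular orthogonal ensemble (COE) gives $K\simeq2t$ and $\langle\mathcal K^2\rangle\simeq8t^2$.

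A family of solvable field configurations will be central. Assign a sign $\sigma_j$ to each bond $(j,j+1)$. Set $h_j=\pi/2$ if $\sigma_{j-1}\ne\sigma_j$, and $h_j=0$ otherwise. Up to a phase, the field term of $F$ is then the product of $Z_jZ_{j+1}$ over the negative bonds. Such a *pattern* is therefore a zero-field chain with coupling $g+\pi/2$ on its negative bonds, and it maps to free fermions.

*Spectral form factor.—* Following Ref. [1], let $t_1(L)$ be the least $t_0$ such that $K_L(t)$ is within a factor 2 of $2t$ for all $t_0\le t\le L$. The tolerance is immaterial. Recall that an algebraic unit is a root of a monic integer polynomial with constant term $\pm1$.

**Theorem 1.** *If $\tan^2g$ is not an algebraic unit, then $\limsup_{L}K_L(t)^{1/L}\neq1$ for every odd $t$. Hence $t_1(L)$ is unbounded.*

*Moreover, for almost every $g$, all large $L$ and all odd $t\le\frac12\log\log L$, some $L'\in[L,L+\log L]$ satisfies $|\log K_{L'}(t)|\ge\sqrt L$.*

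*Proof.* We use the dual transfer matrix of Refs. [4,5,11]. Expand ${\rm tr}\,F^t$ in periodic histories $s\in\{\pm1\}^t$ of each spin. The field average keeps the pairs $(s,s')$ with $\sum_\tau s_\tau=\sum_\tau s'_\tau$. Thus $K_L(t)={\rm tr}\,\mathbb T^L$, where $\mathbb T$ has size $\mathcal N\le4^t$ and entries

$$
\mathbb T_{ss',rr'}=a(s)\overline{a(s')}\,e^{-ig(s\cdot r-s'\cdot r')},\qquad a(s)=\prod_\tau\langle s_{\tau+1}|e^{-igX}|s_\tau\rangle .
$$

The spectral radius of $\mathbb T$ is $\lambda=\limsup_L K_L^{1/L}\le4$. The series $\sum_LK_Lz^L$ has nonnegative coefficients, so Pringsheim's theorem shows that $\lambda$ is an eigenvalue.

The determinant $\det(1-\mathbb T)$ is an integer polynomial in $\cos g$ and $i\sin g$. It is invariant under $g\to g+\pi$. It is also invariant under $g\to-g$, which exchanges the two histories. It therefore equals $p_t(\sin^2g)$, where $p_t\in\mathbb Z[x]$ has degree at most $d=2t\,4^t$.

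At $g=0$ only constant histories survive. The only nonzero eigenvalue is then 2, so $p_t(0)=-1$. At $g=\pi/2$ each spin flips at every step. For odd $t$ this forces $\mathbb T=0$, so $p_t(1)=1$. Consequently

$$
(1+y)^d\,p_t\big(y/(1+y)\big)
$$

is a monic integer polynomial with constant term $-1$. If $\lambda=1$, then $y=\tan^2g$ is one of its roots. This proves the first claim.

The real $x$ within $d^{-2}$ of a root of $p_t$ have measure at most $2/d$, which is summable over $t$. By Borel–Cantelli, almost every $g$ has $|p_t(\sin^2g)|\ge c\,d^{-2d}$ for all odd $t$. For $t\le\frac12\log\log L$ this gives

$$
|1-\lambda|\ge c\,5^{-\mathcal N}d^{-2d}=L^{-o(1)} .
$$

If $\lambda<1$, use $K_L\le\mathcal N\lambda^L$. If $\lambda>1$, use Turán's second main theorem [12]: for complex $z_1,\dots,z_{\mathcal N}$ of largest modulus 1, some $L'\in(L,L+\mathcal N]$ has

$$
\Big|\sum_i z_i^{L'}\Big|\ge\Big[\frac{\mathcal N}{8e(L+\mathcal N)}\Big]^{\mathcal N}.
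$$

Since $\mathcal N\le\log L$, we obtain $K_{L'}\ge\lambda^{L}e^{-C\log^2L}$. ∎

*Fluctuations of the form factor.—* The distribution of $\mathcal K$ gives a much stronger bound, with no exceptional couplings. The input is a pattern with a large trace.

**Lemma 1.** *For every large $T$ there are integers $t\in[T,2T]$ and $p\le C\log T$ such that, for all $n\ge1$,*

$$
\sup_h\mathcal K^{\rm o}_{np+1}(t)\ge e^{n/2-Ct}.
$$

**Theorem 2.** *Let $T$ and $t$ be as in Lemma 1. There is $\ell\le CT\log T$ such that the following hold for $L\ge CT\log^2T$.*

*(a) Either $K^{\rm o}_{L-\ell}(t)<e^{-t}K_L(t)$, or*

$$
\langle\mathcal K_L(t)^2\rangle\ge K_L(t)^2\exp\big(L\,e^{-CT\log^2T}\big).
$$

*(b) For every integer $q\ge C\log^2T$, one has $\langle\mathcal K_L(t)^q\rangle\ge\exp(cqL/\log T)$.*

*Proof.* The trace is a trigonometric polynomial with $t+1$ frequencies in each $h_j$. Its coefficient of $e^{-ith_j}$ comes from the history in which spin $j$ always points up. That history has amplitude $\cos^tg$, cuts the chain at $j$, and shifts the two neighbouring fields by $g$. We call this *freezing* the spin.

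(a) Put $N=np+1$ and $\ell=N+2$. Regard $\mathcal K_L/K_L$ as a probability density on the fields, and let $f$ be its marginal on sites $1,\dots,N$. Freeze spins $0$ and $N+1$. Bessel's inequality and the shift invariance of the uniform distribution give

$$
\sup f\ge\cos^{4t}\!g\;\frac{K^{\rm o}_{L-\ell}}{K_L}\,\sup_h\mathcal K^{\rm o}_N .
$$

Suppose the first alternative fails. Taking $n=\lceil Ct\rceil$ with $C$ large, Lemma 1 gives $\sup f\ge2$.

The function $f-1$ has at most $(2t+1)^N$ Fourier coefficients, each bounded by $\langle|f-1|\rangle$. Hence $\langle|f-1|\rangle\ge(2t+1)^{-N}$. Pinsker's inequality then yields $\langle f\log f\rangle\ge\frac12(2t+1)^{-2N}$.

Entropy relative to a product measure is superadditive over disjoint blocks. By translation invariance, all blocks of length $N$ have the marginal $f$. Together with Jensen's inequality, this gives

$$
\log\frac{\langle\mathcal K_L^2\rangle}{K_L^2}\ge\Big\langle\frac{\mathcal K_L}{K_L}\log\frac{\mathcal K_L}{K_L}\Big\rangle\ge\frac{\lfloor L/N\rfloor}{2(2t+1)^{2N}} .
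$$

Since $N\le CT\log T$, (a) follows.

(b) Choose instead $N=np+1$ with $1\le L-N\le p$, and freeze the remaining spins. Then

$$
\sup_h\mathcal K_L\ge e^{n/2-Ctp}\ge e^{cL/\log T}.
$$

The function $({\rm tr}\,F^t)^q$ has at most $(qt+1)^L$ Fourier coefficients. Cauchy–Schwarz gives $\langle\mathcal K_L^q\rangle\ge(qt+1)^{-L}\sup_h\mathcal K_L^q$, which implies (b). ∎

Random-matrix behaviour should not depend on boundary conditions. Let $t_2(L)$ be defined like $t_1(L)$, but require both $K$ and $\langle\mathcal K^2\rangle$ to be within a factor 2 of their COE values, for rings and open chains of all lengths in $[L/2,L]$. For $T=c\log L/(\log\log L)^2$, either alternative in (a) violates this requirement. Hence, for every $0<g<\pi/4$ and all large $L$,

$$
t_2(L)\ge c\,\frac{\log L}{(\log\log L)^2}.\tag{2}
$$

Part (b) concerns the ring alone. It shows that a moment of order $q\sim\log^2L$ still far exceeds its Gaussian value $q!\,(2t)^q$ at a time of order $L/\log^2L$.

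*Spectral function.—* Let $F|n\rangle=e^{i\theta_n}|n\rangle$. In a given sample, the spectral function of $Z_j$ is the probability measure

$$
f_j^2(\omega)=2^{-L}\sum_{n,m}|\langle n|Z_j|m\rangle|^2\,\delta(\omega-\theta_n+\theta_m)
$$

on the circle. Its Fourier transform is the autocorrelation $C_j(t)=2^{-L}{\rm tr}(F^tZ_jF^{-t}Z_j)$.

We construct a pattern that traps a spin. Let $\Pi_\ell$ be the normalized partial trace onto the sites $[-\ell,\ell]$. Call an operator $O$ *localized* if $\|O-\Pi_\ell O\|\le Ce^{-c\ell}$.

**Lemma 2.** *There is a pattern on the infinite chain, with one-period evolution $\mathcal F$ of operators, and there are finitely many localized operators $O_1,\dots,O_r$, such that*

$$
\mathcal F(O_i)=e^{i\omega_i}O_i,\qquad\Big\|Z_0-\sum_iO_i\Big\|\le\tfrac1{10}.
$$

**Theorem 3.** *Let $T$ be large and $L\ge C\log T$. There is an event of probability at least $e^{-C\log^2T}$, depending only on the fields within distance $C\log T$ of $j$, on which $f_j^2$ has weight at least $0.9$ within $1/T$ of $\{\omega_1,\dots,\omega_r\}$.*

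*Proof.* Take $j=0$ and $\ell=\lceil C\log T\rceil$. Require the fields in $[-\ell,\ell]$ to lie within $T^{-2}$ of the pattern, modulo $2\pi$. This event has probability $(\pi T^2)^{-(2\ell+1)}$.

One period of evolution of $\Pi_\ell O_i$ involves no other fields. On the event, therefore,

$$
\|F(\Pi_\ell O_i)F^\dagger-e^{i\omega_i}\Pi_\ell O_i\|\le C(\ell T^{-2}+e^{-c\ell})\le T^{-3/2}.
$$

The map $O\mapsto FOF^\dagger$ is unitary in the normalized Hilbert–Schmidt norm, and $f_0^2$ is the spectral measure of $Z_0$ for this map. The component of $\Pi_\ell O_i$ at frequencies farther than $1/T$ from $\omega_i$ thus has norm at most $CT^{-1/2}$. The component of $Z_0$ outside all $r$ windows then has norm at most $\frac1{10}+o(1)$. ∎

A spectral function that is flat on the scale $E$ gives weight $O(|I|/E)$ to every shorter arc $I$. The Thouless energy of the slowest spin is therefore measured by

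$$
E^{\rm loc}_{\rm Th}=\min_j\ \inf_{|I|\ge2^{-L/2}}\frac{|I|}{f_j^2(I)},
$$

where the cutoff keeps $I$ much wider than the level spacing.

Take $T=\exp(c\sqrt{\log L})$ with $c$ small. The ring contains at least $cL/\log T$ disjoint windows. Each is a trap with probability at least $L^{-1/2}$, independently of the others. For large $L$, with probability at least $1-e^{-L^{1/3}}$, we conclude that

$$
E^{\rm loc}_{\rm Th}\le C\exp\big(-c\sqrt{\log L}\big).\tag{3}
$$

Theorem 3 also constrains the decay in time. Let $\mathcal R$ be the set of $t\ge2$ with $|e^{it\omega_i}-1|\le\frac1{10}$ for all $i$. Like every set of return times of a torus rotation, it has bounded gaps. A trapped spin has $C_j(t)\ge\frac34$ at all $t\in\mathcal R$ up to $T/10$. Hence

$$
\langle C_j(t)^2\rangle\ge e^{-C\log^2t}\qquad(t\in\mathcal R,\ L\ge C\log t).\tag{4}
$$

This excludes every stretched-exponential decay of the mean square. It also shows that $\langle C_j(t)^2\rangle$ cannot settle to a value exponentially small in $L$, as random-matrix theory requires, before the time $\exp(c\sqrt L)$.

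The range of $g$ is sharp. At $g=\pi/4$, the autocorrelation vanishes from $t=1$ until the light cone closes around the ring [13].

*Discussion.—* Outside a countable set of couplings, the size-independent SFF Thouless energy reported in Ref. [1] is a finite-size effect. Equations (2) and (3) show that two more demanding probes give a vanishing Thouless energy at every $0<g<\pi/4$. Equation (4) answers the question about rare regions: they affect relaxation all the way to the self-dual point.

The disorder-averaged spectral function behaves differently. By the light cone, $\langle C_j(t)\rangle$ is independent of $L$ once $L>2t+2$. That function therefore converges weakly as $L\to\infty$, and it may well keep a plateau of finite width. Our results do not exclude this, since contributions to $\langle C_j(t)\rangle$ can cancel. They show that such a width cannot agree asymptotically with the other probes.

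We have proved only lower bounds on Thouless times, and nothing about the transition itself. The bound for the averaged SFF is doubly logarithmic, and Eq. (2) falls short of $\log L$ by a factor $(\log\log L)^2$. The constants are not explicit, so the traps need not be visible at accessible sizes. It remains open whether traps make $t_1(L)$ itself exceed $\log L$, and whether Eq. (3) can be improved to a power law.

## Supplemental Material

### A. Transfer matrices of a pattern

Introduce Majorana operators by $X_j=i\gamma_{2j}\gamma_{2j+1}$ and $Z_jZ_{j+1}=i\gamma_{2j+1}\gamma_{2j+2}$. The gate on link $x$ is $\exp(\vartheta_x\gamma_x\gamma_{x+1})$. Even links are kicks and odd links are bonds. The gate conjugates $\gamma(\psi)=\sum_y\psi_y\gamma_y$ by acting on $(\psi_x,\psi_{x+1})$ with

$$
\begin{pmatrix}\alpha_x&\beta_x\\-\beta_x&\alpha_x\end{pmatrix},\qquad\alpha_x=\cos2\vartheta_x,\quad\beta_x=\sin2\vartheta_x .
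$$

One period acts as the real, banded, orthogonal matrix $W=W_{\rm e}W_{\rm o}$. Up to signs, this is a CMV matrix [14]. In a pattern, $|\beta_x|=\rho:=\sin2g$ and $\alpha_x=\pm\cos2g$, with the minus sign on negative bonds.

Let $W\psi=z\psi$ with $z=\zeta^2=e^{i\theta}$, and put $\phi=\zeta^{-1}W_{\rm o}\psi$. Define $(u_x,v_x)=(\psi_x,\phi_x)$ for odd $x$, and $(\phi_x,\psi_x)$ for even $x$. Gate $x$ maps $(u_x,v_{x+1})$ to $\zeta(v_x,u_{x+1})$. Equivalently,

$$
\binom{u_{x+1}}{v_{x+1}}=\frac{S_x}{\beta_x}\binom{u_x}{v_x},\qquad S_x=\begin{pmatrix}-\zeta^{-1}&\alpha_x\\-\alpha_x&\zeta\end{pmatrix}.
$$

A diagonal unitary independent of $x$ conjugates $S_x$ to ${\rm diag}(-\zeta^{-1},\zeta)\left(\begin{smallmatrix}1&\alpha_x\\\alpha_x&1\end{smallmatrix}\right)$. Now apply the unitary Cayley transform from $SU(1,1)$ to $SL_2(\mathbb R)$. Up to a sign, a bond followed by a kick becomes

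$$
M_\pm=RHRH^{\pm1},\qquad H={\rm diag}(\cot g,\tan g),
$$

where $R$ is the rotation by $(\theta+\pi)/2$. Direct computation gives

$$
{\rm tr}M_+=\frac{4\sin^2(\theta/2)}{\rho^2}-2,\qquad{\rm tr}M_-=2-\frac{4\cos^2(\theta/2)}{\rho^2},\tag{5}
$$

$$
(M_+,M_-)=(-1,-H^{-2})\ \text{ at }\theta=0,\qquad(M_+,M_-)=(H^2,1)\ \text{ at }\theta=\pi.\tag{6}
$$

For a word $w$ of $p$ signs, let $M_w$ be the corresponding product and put $\Delta={\rm tr}M_w$. This is a trigonometric polynomial of degree $p$ whose leading coefficient has modulus $\rho^{-2p}$. By Floquet theory [14], the periodic repetition of $w$ has spectrum $\Sigma_w=\{|\Delta|\le2\}$. It consists of $2p$ bands, each mapped monotonically by $\Delta$ onto $[-2,2]$.

The density of states $\nu=|\Delta'|/(\pi\sqrt{4-\Delta^2})$ on $\Sigma_w$ has mass one on each band. Let $e^{\Gamma}$ be the spectral radius of $M_w$. Factorize $\Delta-2\cos k$ over its $2p$ roots and average the logarithm of its modulus over $k$. The result is the Thouless formula

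$$
\Gamma(\theta)+2p\log\rho=\int\log|e^{i\theta}-e^{i\theta'}|\,\nu(\theta')\,d\theta'.\tag{7}
$$

### B. Proof of Lemma 1

**Step 1: reduction to the density of states.** We show that for even $t$, any word $w$ and $N=np+1$,

$$
\sup_h\mathcal K_N^{\rm o}(t)\ge e^{n\Xi(t)-Ct},\qquad\Xi(t)=\int\log|1+e^{it\theta}|\,\nu(\theta)\,d\theta.\tag{8}
$$

Give the $N-1$ bonds the pattern $w^n$. Attach an unkicked spin to each end, with arbitrary couplings $\vartheta_1$ and $\vartheta_{2N+1}$. These spins act as boundary fields. The trace of the enlarged chain is thus a sum of four traces of the original one.

The enlarged chain is quadratic in fermions, with two decoupled Majoranas. The squared modulus of its trace is $4\det(1+W^t)$, where $W$ acts on $\gamma_1,\dots,\gamma_{2N+2}$. Hence

$$
4\sup_h\mathcal K_N^{\rm o}(t)\ge\prod_{z^t=-1}|\det(z-W)| .
$$

The boundary conditions are $v_1=\zeta u_1$ and $u_{2N+2}=\zeta v_{2N+2}$. They give

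$$
|\det(z-W)|=\big|(1,-\zeta)\,S_{2N+1}\cdots S_1\,(1,\zeta)^{\mathsf T}\big| .
$$

Indeed, $-\zeta^{2N+1}$ times this matrix element is a monic polynomial in $z$ of degree $2N+2$. It vanishes at the eigenvalues of $W$, which are simple when all $\beta_x\ne0$. The remaining cases follow by continuity.

The matrix element is affine in each of $\alpha_1,\alpha_{2N+1}\in[-1,1]$, because

$$
S_1(1,\zeta)^{\mathsf T}=(-\zeta^{-1},\zeta^2)^{\mathsf T}+\alpha_1(\zeta,-1)^{\mathsf T},
$$

$$
(1,-\zeta)S_{2N+1}=(-\zeta^{-1},-\zeta^2)+\alpha_{2N+1}(\zeta,1).
$$

In each line the two vectors on the right have a determinant of modulus $|1-z^2|$. So the largest of the four coefficients has modulus at least

$$
c|1-z^2|^2\,\|S_{2N}\cdots S_2\|\ge c|1-z^2|^2\rho^{2np}e^{n\Gamma}.
$$

The mean of $\log|a+b\alpha|$ over $[-1,1]$ is at least $\log\max(|a|,|b|)-C$. Apply this in both variables and sum over the $t$ values of $z$. Since $\prod_{z^t=-1}|1-z^2|=4$ for even $t$, Eq. (7) yields Eq. (8).

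**Step 2: a word with flat bands.** By Eq. (5), $M_+$ has eigenvalues $\Lambda^{\pm1}$ with $\Lambda>1$ in the gap $4g<\theta<2\pi-4g$. Fix $k$ so large that $M_-$ has eigenvalues $e^{\pm i\pi/k}$ at some $\theta_*$ in this gap. Take $w=(-)^k(+)^m$, so that $p=k+m$.

In the gap,

$$
\Delta=b_+\Lambda^m+b_-\Lambda^{-m}.
$$

The functions $b_\pm$ do not depend on $m$. They are analytic in the gap and have Puiseux expansions at its edges. Moreover $b_\pm(\pi)=1$ and $b_\pm(\theta_*)=-1$. Thus $b_+$ has finitely many zeros $\theta_i$, and at least one full band lies between $\pi$ and $\theta_*$.

Let $I$ be the $1/m$-neighbourhood of $[-4g,4g]$. Outside $I$ we have $\Lambda^m\ge e^{c\sqrt m}$. Outside $I$ but near the gap edges, we also have $|b_+|\ge m^{-C}$ and $|b_-|\le m^C$, so there is no spectrum there for large $m$. On the rest of the gap, $\Lambda\ge1+c$. The spectrum outside $I$ therefore lies within $Ce^{-cm}$ of the $\theta_i$. Choose $m=\lceil C\log T\rceil$ so that this distance is at most $T^{-2}$.

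On $I$ we have $\|M_+^j\|\le e^{C\sqrt m}$ for $j\le m$. Hence $|\Delta'|\le e^{C\sqrt m}$ there, and

$$
\int_I\nu^{3/2}d\theta\le2p\,\sup_I|\Delta'|^{1/2}\int_{-2}^2\frac{dy}{(4-y^2)^{3/4}}=T^{o(1)}.\tag{9}
$$

**Step 3: choice of the time.** Let $\mathcal T$ be the set of even $t\in[T,2T]$ with $|e^{it\theta_i}-1|\le\frac1{10}$ for all $i$. These return times have bounded gaps, so $|\mathcal T|\ge cT$. For $t\in\mathcal T$, the bands outside $I$ contribute at least $\log1.8>\frac12$ to $\Xi(t)$.

Let $U(\theta)$ be the mean of $\log|1+e^{it\theta}|$ over $t\in\mathcal T$. The expansion $\log|1+e^{ix}|=\sum_{j\ge1}(-1)^{j+1}\cos(jx)/j$ gives

$$
\|U\|_2^2\le\frac{C}{|\mathcal T|^2}\sum_{t,t'\in\mathcal T}\frac{\gcd(t,t')^2}{tt'}\le\frac C{T^4}\sum_{d\le2T}d^2\Big(\frac{2T}d\Big)^2\le\frac CT .
$$

Also $\|U\|_6\le C$, so interpolation gives $\|U\|_3\le CT^{-1/4}$. By Hölder's inequality and Eq. (9), the mean contribution of $I$ to $\Xi(t)$ tends to zero. Some $t\in\mathcal T$ therefore has $\Xi(t)\ge\frac12$, and Eq. (8) proves the lemma. ∎

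### C. Patterns with disjoint spectra

A *random word of order $n$* consists of $n$ independent blocks, each equal to $(+-)$ or $(+-+)$ with probability $\frac12$. The next proof uses the classical random-matrix-product methods of Furstenberg, Le Page and Guivarc'h [15]. Periodic operators with exponentially thin spectra are known from Refs. [16]. Here only signs may be chosen, and we need the spectra to be disjoint.

**Lemma 3.** *There is a constant $C_1$ with the following property. Arrange copies of $k$ independent random words of order $n$ along the line, in a fixed order in which no word is adjacent to a copy of itself. For each $\theta$, the probability that $W$ has spectrum within $e^{-C_1n}$ of $e^{i\theta}$ is at most $Ck^2e^{-cn}$.*

*Proof.* The spectrum is the closure of the set of $z$ for which $W\psi=z\psi$ has a nonzero polynomially bounded solution [17]. It suffices to show that, throughout the stated neighbourhood, every nonzero solution grows exponentially in at least one direction.

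At $\theta=0$ and $\theta=\pi$, Eq. (6) shows that both blocks are diagonal and hyperbolic, with the same expanding axis. For nearby $\theta$, both blocks preserve and expand a cone around that axis. Their inverses do the same for the complementary cone. This settles fixed neighbourhoods of $0$ and $\pi$.

Now let $\theta$ range over the remaining compact set. The blocks generate the same group as $M_\pm$. That group contains $M_-^{-1}M_+=H^2$, so it is noncompact, and any invariant finite set of lines consists of coordinate axes. It also contains $RHR$ up to a factor $H$. The off-diagonal entries of $RHR$ are $\pm\sin\theta/\rho\neq0$, and its diagonal entries cannot both vanish because $\cot g\ne1$. Hence there is no invariant finite set of lines.

Furstenberg's theorem [15] now gives two facts about the matrix $G$ of a random word, and equally about $G^{-1}$. The stationary measure $\mu$ on lines has no atoms. Also, $n^{-1}\mathbb E\log\|Gv\|$ has a positive limit, uniformly in unit vectors $v$.

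Choose an order $n_0$ at which $\mathbb E\log\|Gv\|\ge1$ for all $v$. For small $s>0$ we then have $\sup_v\mathbb E\|Gv\|^{-2s}<1$ at that order, uniformly in a neighbourhood of $\theta$. Iteration and compactness give, uniformly in $\theta$,

$$
\mathbb E\|G^{\pm1}v\|^{-2s}\le Ce^{-cn},\qquad\mathbb E\,d(G^{\pm1}v,G^{\pm1}v')^s\le Ce^{-cn}d(v,v')^s.\tag{10}
$$

Here $d$ is the sine of the angle between two lines. The second bound follows from the first by Cauchy–Schwarz, since $d(Gv,Gv')=d(v,v')/(\|Gv\|\|Gv'\|)$.

Next we show that $\mu(J)\le C|J|^s$ for every arc $J$. Apply independent inverse blocks to $J$ one after another. Sum Eq. (10) over $n$ and use Markov's inequality. Outside an event of probability $C|J|^s$, the images of the endpoints stay within a small fixed distance, and that distance tends to zero. One step distorts lengths by a bounded factor, so the image arc itself shrinks. Its $\mu$-measure tends to zero because $\mu$ has no atoms. By stationarity, the expectation of that measure always equals $\mu(J)$, which proves the claim.

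Comparing $v$ with an independent line of law $\mu$ now gives

$$
\mathbb P\big(d(Gv,v')\le3\epsilon\big)\le C\epsilon^s+C\epsilon^{-s}e^{-cn}.
$$

Fix a unit vector $e$ and put $\epsilon=e^{-cn/4s}$. Except with probability $Ck^2e^{-cn/4}$, all pairs $G,G'$ of distinct words satisfy

$$
\|G^{\pm1}e\|\ge4/\epsilon,\qquad d(Ge,G'^{-1}e)\ge3\epsilon .
$$

Derivatives in $\theta$ are at most $e^{Cn}$. For $C_1$ large, these bounds therefore persist within $2e^{-C_1n}$ of $\theta$, with $2/\epsilon$ and $2\epsilon$ on the right.

Suppose a unit vector $v$ has $d(v,G^{-1}e)\ge\epsilon$. Then

$$
\|Gv\|\ge|Gv\wedge e|=|v\wedge G^{-1}e|\ge2,\qquad d(Gv,Ge)\le\epsilon/4 .
$$

The same hypothesis thus holds at the next word, and the solution keeps doubling to the right. Likewise, if $G'$ is the preceding word and $d(v,G'e)\ge\epsilon$, the solution keeps doubling to the left. At a boundary between two words, every $v$ satisfies one of these two conditions. ∎

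Build words $A$ and $B$ from $Q$ random words of order $n$ each, and $D$ from two more, all independent. Let $W_{AD}$ and $W_{DB}$ belong to the patterns $\cdots AADD\cdots$ and $\cdots DDBB\cdots$.

Apply Lemma 3 to the two halves of $A$ and integrate over $\theta$. This gives $\mathbb E|\Sigma_A|\le Ce^{-cQn/2}$. Fix $Q$ even and large. Then $|\Sigma_A|<e^{-C_1n}$ with probability tending to one as $n\to\infty$.

Condition on $A$, and pick a point in each of its at most $6Qn$ bands. Apply Lemma 3 to $W_{DB}$ at these points. The total failure probability is at most $CQ^3ne^{-cn}\to0$. The same argument works with $A$ and $B$ exchanged. We can therefore fix words such that

$$
\Sigma_A\cap{\rm spec}\,W_{DB}=\emptyset,\qquad\Sigma_B\cap{\rm spec}\,W_{AD}=\emptyset .\tag{11}
$$

### D. Proof of Lemma 2

Let $W$ belong to the pattern $\cdots AA\,D^{2m}\,BB\cdots$, with site $0$ in the middle. We will fix $m$ large. Until then, $c$ and $C$ do not depend on $m$.

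**Step 1: separating left from right.** By Weyl's theorem, $W_{AD}$ and $W_{DB}$ have essential spectra $\Sigma_A\cup\Sigma_D$ and $\Sigma_D\cup\Sigma_B$. By Eq. (11), the three sets $\Sigma_A,\Sigma_B,\Sigma_D$ are disjoint.

Choose disjoint finite unions of open arcs $\Omega_A\supset\Sigma_A$ and $\Omega_B\supset\Sigma_B$, symmetric under complex conjugation. We require that $\Omega_A$ avoid ${\rm spec}\,W_{DB}$, that $\Omega_B$ avoid ${\rm spec}\,W_{AD}$, and that all endpoints avoid both spectra. This is possible because the discrete spectra are countable.

For large $m$, the endpoints also stay a fixed distance from ${\rm spec}\,W$. Indeed, a partition of unity varying slowly across $D^{2m}$ turns an approximate eigenvector of $W$ into one of $W_{AD}$ or $W_{DB}$, with an extra error $O(1/m)$.

Let $P_A$ and $P_B$ be the spectral projections of $W$ on $\Omega_A$ and $\Omega_B$, and put $P_0=1-P_A-P_B$. All three are real. Write $P_A$ and $P_B$ as contour integrals of the resolvent. By the Combes–Thomas estimate [18], the resolvent of a banded unitary matrix has exponentially decaying entries at a fixed distance from the spectrum.

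Use the resolvent identity to compare $W$ with $W_{DB}$ and with $W_{AD}$. For the basis vectors $\delta_x$ this gives

$$
\|P_A\delta_x\|\le Ce^{-c(m+|x|)}\quad(x>0),\qquad\|P_B\delta_x\|\le Ce^{-c(m+|x|)}\quad(x\le0).\tag{12}
$$

Comparison with the periodic patterns $A$ and $B$ gives

$$
\|(1-P_A)\delta_x\|\le C_me^{-c|x|}\quad(x\le0),\qquad\|(1-P_B)\delta_x\|\le C_me^{-c|x|}\quad(x>0).\tag{13}
$$

By Eq. (13), $P_0$ has finite rank and its range consists of exponentially decaying vectors.

Let $\chi$ project onto $x\le0$, and put $\tilde P=P_A+P_0\chi P_0$. Equation (12) bounds the trace norms of $P_A(1-\chi)$ and $P_B\chi$. It follows that $\|\tilde P-\chi\|_1\le Ce^{-cm}$.

Round the eigenvalues of $\tilde P$ to $0$ or $1$. This changes $\tilde P$ by at most $2\|\tilde P-\tilde P^2\|_1\le Ce^{-cm}$ in trace norm. We obtain a real projection $P$ with

$$
P_A\le P\le1-P_B,\qquad\|P-\chi\|_1\le Ce^{-cm},\qquad\|(P-\chi)\delta_x\|\le C_me^{-c|x|}.
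$$

The last bound follows from the first and Eq. (13).

**Step 2: dressing the spin.** The orthogonal matrix $(1-2P)(1-2\chi)$ is close to the identity. Its logarithm $E$ is real and antisymmetric, with $\|E\|_1\le Ce^{-cm}$ and $\|E\delta_x\|\le C_me^{-c|x|}$. By antisymmetry, $E_{xy}$ decays exponentially in both indices. Hence

$$
V=\exp\Big(\tfrac14\sum_{x,y}E_{xy}\gamma_x\gamma_y\Big)
$$

is a localized unitary. It implements $e^E$, and $\|V-1\|\le\frac14\|E\|_1$. Fix $m$ so that this is at most $\frac1{10}$, and set $Z'=VZ_0$.

Among the generators $X_j$ and $Z_jZ_{j+1}$ of the even Majorana algebra, $Z_0$ anticommutes only with $X_0$. Conjugation by $Z_0$ therefore acts on this algebra as the reflection $1-2\chi$. Conjugation by $Z'$ acts as $1-2P$.

**Step 3: the orbit is finite-dimensional.** Since $\mathcal F(Z_0)=e^{-2igX_0}Z_0$, the operator $Y_t=\mathcal F^t(Z')Z'^\dagger$ belongs to the even algebra. It implements $W^t(1-2P)W^{-t}(1-2P)$, which is the identity on the range of $P_A+P_B$. So $Y_t$ commutes with all Majorana bilinears built from that infinite-dimensional range.

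Expand $Y_t$, in the Hilbert–Schmidt sense, in monomials of a real orthonormal basis adapted to $P_0$. Suppose a monomial contains a basis vector from the range of $P_A+P_B$. Pair that vector with another one from the same range that the monomial does not contain. The resulting bilinear anticommutes with the monomial, so the coefficient of the monomial vanishes.

Thus every $Y_t$ lies in the even algebra generated by the range of $P_0$. This algebra is finite-dimensional and consists of localized operators. The operators $\mathcal F^t(Z')=Y_tZ'$ therefore span a finite-dimensional invariant space of localized operators. On this space $\mathcal F$ is unitary for the Hilbert–Schmidt product. Decomposing $Z'$ into eigenvectors gives the $O_i$. ∎
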